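\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dg}{^\circ}

\begin{document}

\title{Quadrilateral meshes with prescribed angle bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each polygon with holes we find all the intervals that contain the angles of some quadrilateral mesh. There is always a mesh by $O(n)$ quadrilaterals with angles between $72$ and $120$ degrees, apart from smaller angles forced at or near the $n$ corners. For an interval that does not contain this one, the number of pieces needed is not bounded by any function of $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Bishop \cite{B1} meshed every simple $n$-gon by $O(n)$ quadrilaterals whose new angles lie in $[60\dg,120\dg]$. We allow holes and raise the lower bound:

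\begin{thm}\label{linear}
A polygonal domain with $n$ corners and any number of holes has a quadrilateral mesh with $O(n)$ pieces, in which each corner of angle $\theta$ is cut into $\lceil\theta/120\dg\rceil$ equal angles and the angles at all other vertices lie in $[72\dg,120\dg]$. The only exception is that, in an arbitrarily small neighborhood of a corner with $\theta<24\dg$, the lower bound is $60\dg+\theta/2$. The mesh can be found in time $O(n\log n)$.
\end{thm}

Here a \emph{polygonal domain} $\Omega$ is a bounded domain whose boundary consists of $h+1$ disjoint simple polygons, and its \emph{corners} are the boundary points $v$ with interior angle $\theta_v\ne180\dg$. A \emph{mesh} divides $\Omega$ into strictly convex quadrilaterals, any two of which meet in a common edge, a common vertex, or not at all.

None of the three bounds can be improved, however many pieces are used. Every mesh of a regular hexagon has an angle $\ge120\dg$ \cite{BE}, and by Theorem \ref{all} below every mesh of a regular pentagon has an angle $\le72\dg$. Finally, take an isosceles triangle whose apex angle $\theta<24\dg$ is left undivided. If no angle exceeds $120\dg$, the piece at the apex has an angle $\ge120\dg-\theta/2$ at an interior point of a leg, and at most $60\dg+\theta/2$ remains there.

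Our second result gives the best bounds for each individual domain. Throughout, $0<\alpha<90\dg<\beta<180\dg$; a bound of $90\dg$ on either side would allow only rectangles. Call $[\alpha,\beta]$ \emph{balanced} if
\[
3\alpha+\beta\le360\dg\le\alpha+3\beta .
\]
It is enough to treat such intervals. Indeed, a quadrilateral with angles in $[\alpha,\beta]$ has them in $[\max(\alpha,360\dg-3\beta),\min(\beta,360\dg-3\alpha)]$, which is balanced. A \emph{labeling} gives each corner $v$ an integer $k_v\ge1$, to be the number of pieces at $v$. Its \emph{curvature} is
\[
K=4-4h-\sum_v(2-k_v).
\]
A labeling is \emph{exceptional} if $h=1$, all labels on one boundary component equal $2$, and the labels different from $2$ on the other are, in cyclic order, $1,3,\dots,1,3$ (at least one pair).

\begin{thm}\label{all}
Let $[\alpha,\beta]$ be balanced. A polygonal domain has a mesh with all angles in $[\alpha,\beta]$ if and only if it has a labeling such that
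\begin{enumerate}
\item $\alpha\le\theta_v/k_v\le\beta$ at every corner;
\item $K\le0$ if $\beta<120\dg$, and $K\ge0$ if $\alpha>72\dg$;
\item the labeling is not exceptional if $\beta<120\dg$ or $\alpha>72\dg$.
\end{enumerate}
\end{thm}

For example, let $96\dg\le\beta<120\dg$ and $k_v=\lceil\theta_v/\beta\rceil$. A simple polygon has a mesh with no angle above $\beta$ exactly when $\sum(2-k_v)\ge4$ and every $\theta_v/k_v$ is at least $360\dg-3\beta$. One would like the meshes in Theorem \ref{all} to have linear size. We determine when this is possible.

\begin{thm}\label{size}
If $\alpha\le72\dg$ and $\beta\ge120\dg$, then every polygonal domain that has a mesh with angles in $[\alpha,\beta]$ has one with $O(n)$ pieces, the constant being absolute. For every other interval there is an $n$ such that, among the simple $n$-gons having such a mesh, the least number of pieces is unbounded.
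\end{thm}

The constants come from compactness arguments and we have not estimated them. The running time refers to a real RAM that evaluates elementary functions and roots of polynomials of bounded degree in unit time. For simple polygons we do not match the $O(n)$ time of \cite{B1}.

The proofs use corrugations, flat metrics and disk packings. Corrugations show that the only obstructions to angle bounds are local ones: a topological mesh with room for its faces at every vertex can be refined and then drawn with the required angles (Theorem \ref{realize}). Flat metrics supply the topological meshes. For the size bound, a disk packing cuts $\Omega$ into $O(n)$ polygons with a bounded number of sides, which can be meshed independently.

For domains with holes, Bern and Eppstein \cite{BE} obtained $O(n)$ pieces with angles $\le120\dg$ but no lower bound. They used the packing of Bern, Mitchell and Ruppert \cite{BMR}, as we do. Bishop \cite{B2} obtained $[60\dg,120\dg]$ for all planar straight line graphs, with $O(n^2)$ pieces. Lemma \ref{disk} is a version of the sinks in \cite{B2}, and Section \ref{gaps} adapts the thick/thin decomposition used in \cite{B1}. Theorem \ref{all} is a quadrilateral counterpart of Bishop's optimal bounds for triangulations \cite{B3}, which are also read off from the corner angles by a curvature count. The count for quadrilaterals is standard; see \cite{NP} for a recent use. The link between meshes and flat cone metrics is also well known \cite{CZ}, and singular vertices were prescribed on closed surfaces in \cite{JT,CSZZ}. Corrugation is the method of Nash and Kuiper, in the form of Gromov's convex integration \cite{G}.

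\section{Topological meshes and subdivisions}\label{top}

A \emph{topological mesh} $S$ of $\Omega$ divides $\overline\Omega$ into topological squares, called faces, which meet as the pieces of a mesh do. All corners must be vertices. Write $k_v$ for the number of faces at a vertex $v$. The \emph{ratio} at $v$ is the total angle of $\Omega$ at $v$ divided by $k_v$. A vertex is \emph{regular} if it is interior with $k_v=4$ or on the boundary with $k_v=2$, and \emph{singular} otherwise. Euler's formula gives
\begin{equation}\label{euler}
\sum_{v\in\Omega}(4-k_v)+\sum_{v\in\partial\Omega}(2-k_v)=4-4h .
\end{equation}
Let $S_N$ be obtained by replacing each face with an $N\times N$ grid. Its new vertices are regular.

A \emph{realization} of $S$ places the vertices in the plane so that each face becomes a strictly convex, positively oriented quadrilateral.

\begin{lemma}\label{degree}
A realization that maps the boundary of $S$ homeomorphically onto the boundary of a polygonal domain, preserving orientation, is a mesh of that domain.
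\end{lemma}

\begin{proof}
Extend it to a piecewise linear map that is a homeomorphism on each face. A generic point has as many preimages as the winding number of the boundary about it, namely one inside the domain and none outside. At interior points the map is locally a branched covering, hence open. So it is a homeomorphism onto the closed domain.
\end{proof}

\begin{lemma}\label{subdivide}
A convex quadrilateral $ABCD$ has an $N\times N$ mesh that divides each side equally. Each piece is either similar to $ABCD$, or a parallelogram having the angle at $B$ or the angle at $D$ as one of its angles.
\end{lemma}

\begin{proof}
Cut the unit square along a diagonal, map the halves affinely onto $ABC$ and $ACD$, and take the image of the square grid.
\end{proof}

Call a quadrilateral \emph{good} if its angles lie in $[72\dg,120\dg]$ and two opposite angles lie in $[72\dg,108\dg]$. A mesh or realization is good if all its pieces are. By Lemma \ref{subdivide}, a good mesh has a good $N\times N$ subdivision, for every $N$, that divides all edges equally.

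\section{Meshing a curved quadrilateral}\label{curved}

In this section $0<a<90\dg$ is fixed. If $f:[0,1]^2\to\mathbb C$ is smooth with positive Jacobian, let $A_f=\arg(f_y/f_x)\in(0,180\dg)$ be the angle between the coordinate curves.

\begin{lemma}\label{corrugate}
Suppose $|A_f-90\dg|<a$ on the boundary of the square. Then there is a smooth $g$ with positive Jacobian, equal to $f$ near the boundary, such that $|A_g-90\dg|<a$ everywhere.
\end{lemma}

\begin{proof}
Write $A=A_f$. We modify $f$ on the set $\{A>90\dg\}$. The disjoint set $\{A<90\dg\}$ is treated in the same way using $\overline{f(1-x,y)}$, which replaces $A$ by $180\dg-A$.

Choose a smooth $\chi$ with values in $[0,1]$, compactly supported in the interior of $\{A>90\dg\}$ and away from the boundary of the square, and equal to $1$ where $A\ge90\dg+a$. On $\{A>90\dg\}$ define $B\in[90\dg,A]$ by
\[
\cot B=(1-\chi^2)\cot A .
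\]
Then $B<90\dg+a$. We will make $A_g$ uniformly close to $B$. Put
\[
W(r,B)=\frac{1+re^{iB}}{1-re^{iB}}=\frac{r^{-1}-r+2i\sin B}{r^{-1}+r-2\cos B},
\]
and let $u=f_x-f_y$ and $w=(f_x+f_y)/u=X+iY$. Then $w=W(r_0,A)$ with $r_0=|f_y/f_x|$. Also $Y>0$ and $|w|^2-1=2Y\cot A$. Set
\[
P=\cos B+\frac{(1-X)\sin B}{Y},\qquad Q=\cos B+\frac{(1+X)\sin B}{Y}.
\]
Using $1-X^2=Y^2-2Y\cot A$ we get
\[
PQ=1+\frac{2\sin^2B}{Y}\,\chi^2\,|\cot A|\ge1 .
\]
When $\chi=0$ we have $P=r_0$ and $Q=1/r_0$. Since $PQ$ does not vanish as $\chi$ increases from $0$, both $P$ and $Q$ are positive. The function $b=\sqrt{1-(PQ)^{-2}}$ is $\chi$ times a smooth function, so it is smooth.

The loop $r(t)=P(1+b\cos t)$ has mean $P$, and $1/r(t)$ has mean $1/(P\sqrt{1-b^2})=Q$. Hence the mean of $W(r(t),B)$ with respect to the positive weight $r^{-1}+r-2\cos B$ is
\[
\frac{Q-P+2i\sin B}{Q+P-2\cos B}=w .
\]
Reparametrize the loop $W(r(t),B)$ by the normalized integral of this weight. We obtain a smooth function $p(x,y,s)$, of period $1$ in $s$, with ordinary mean $w(x,y)$. It equals $w$ where $\chi=0$. So $G(x,y,s)=\int_0^s(p-w)\,ds$ is periodic in $s$ and vanishes where $\chi=0$. Extend $G$ by zero and put
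\[
g=f+\frac{u}{2M}\,G\bigl(x,y,M(x+y)\bigr).
\]
On the support of $\chi$ we have $g_x-g_y=u+O(1/M)$ and $g_x+g_y=up+O(1/M)$. Therefore $g_y/g_x=re^{iB}+O(1/M)$, where $r$ stays in a compact subset of $(0,\infty)$. A large $M$ proves the lemma.
\end{proof}

A \emph{curved quadrilateral} is a Jordan domain with a positively oriented parametrization $\gamma$ of its boundary by $\partial[0,1]^2$. We require $\gamma$ to be smooth and regular on each side, and affine near both ends of each side.

\begin{lemma}\label{face}
Suppose the four angles of a curved quadrilateral differ from $90\dg$ by less than $a$. For all large $N$, the $N\times N$ grid has a realization that agrees with $\gamma$ at the boundary vertices and whose angles differ from $90\dg$ by less than $a$.
\end{lemma}

\begin{proof}
Near the side $y=0$ define $f(x,y)=\gamma(x,0)+y\nu(x)$. Here $\nu$ is a smooth nonzero vector field, equal to $\gamma_y(0,0)$ near $x=0$ and to $\gamma_y(1,0)$ near $x=1$, with $|\arg(\nu/\gamma_x)-90\dg|<a$. Do the same on the other sides. Near each corner of the square both definitions give the same affine map, so $f$ is a diffeomorphism between collars of the two boundaries. After shrinking the collars it extends to a diffeomorphism of the square onto the curved quadrilateral, as does any such map between collars of disks.

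Let $g$ be given by Lemma \ref{corrugate}, and place the vertices at $g(j/N,l/N)$. The edge vectors are $(g_x+o(1))/N$ and $(g_y+o(1))/N$, uniformly. So for large $N$ the faces are convex and positively oriented, with angles $A_g+o(1)$ and $180\dg-A_g+o(1)$.
\end{proof}

\section{Meshing near the singular vertices}\label{singular}

Lemma \ref{face} gives only an open interval symmetric about $90\dg$. To reach the endpoints of any balanced interval we use explicit pieces.

Consider a wedge with apex $O$ and angle $\phi=90\dg+\delta\in(0,180\dg)$. Primes denote reflection in its bisector. A \emph{template} consists of a kite $OACA'$, a quadrilateral $ABDC$, and the reflection of the latter. The points $O,A,B$ lie in this order on a side of the wedge, and $C$ lies on the bisector. There are two types, with the following angles in degrees. Type II is used only for $\phi<72\dg$.
\[
\begin{array}{c|ccc|cccc}
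 &\multicolumn{3}{c|}{OACA'}&\multicolumn{4}{c}{ABDC}\\
 &O&A&C&A&B&D&C\\ \hline
\text{I}&\phi&90-\frac\delta3&90-\frac\delta3&90+\frac\delta3&90-\frac{2\delta}9&90-\frac{2\delta}9&90+\frac\delta9\\[3pt]
\text{II}&\phi&120-\frac\phi2&120&60+\frac\phi2&105&115-\frac\phi2&80
\end{array}
\]
Any four angles in $(0,180\dg)$ with sum $360\dg$ belong to a quadrilateral circumscribed about a circle, unique up to similarity. We use these quadrilaterals, so the template depends continuously on $\phi$. Half the angle of the kite at $C$ and the angle of $ABDC$ at $C$ add to less than $180\dg$. Hence $ABDC$ lies on one side of the bisector, and the three pieces do not overlap.

Combinatorially a template is the corner square of a grid together with its two neighbors. In the grid, the rest of the wedge has one face at $B$, one at $C$ and three at $D$. Dividing the unoccupied angles at $B,C,D$ by these numbers gives
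\begin{equation}\label{left}
\begin{aligned}
&\text{type I:}&&90\dg+\tfrac{2\delta}9,\quad 90\dg+\tfrac\delta9,\quad 90\dg+\tfrac{2\delta}{27};\\
&\text{type II:}&&75\dg,\quad80\dg,\quad\tfrac13\bigl(245\dg+\tfrac\phi2\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{template}
For every $N$, a template has an $N\times N$ subdivision that is symmetric in the bisector and divides $BD$ and $DC$ equally. For type I, each piece has all its angles within $|\delta|/3$ of $90\dg$, except possibly one angle equal to $\phi$. For type II, all angles except the one at $O$ lie in $[\min(72\dg,60\dg+\phi/2),120\dg]$.
\end{lemma}

\begin{proof}
Subdivide $ABDC$, and the kite of type I, by Lemma \ref{subdivide}, using the diagonals $AD$ and $OC$. The angles can be read from the table.

For the kite of type II, divide $AC$ equally at points $p_1,\dots,p_{N-1}$. Join $p_j$ to the point $q_j$ of $OC$ for which the triangle $p_jCq_j$ has angles $80\dg,60\dg,40\dg$. This point exists because the angle $OAC$ exceeds $80\dg$. Join each $q_j$ to $OA$ by a segment parallel to $CA$, and reflect everything in $OC$. The piece at $O$ is similar to the kite. The other pieces along $OC$ have angles $80\dg,80\dg,120\dg,80\dg$. The other pieces along $OA$ and $OA'$ are trapezoids with angles $120\dg-\phi/2$, $60\dg+\phi/2$, $80\dg$, $100\dg$. The rest are parallelograms with angles $80\dg$ and $100\dg$.
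\end{proof}

By symmetry, the subdivisions of congruent templates in adjacent wedges match.

\begin{thm}\label{realize}
Let $[\alpha,\beta]$ be balanced, and let $S$ be a topological mesh of $\Omega$ whose ratios all lie in $[\alpha,\beta]$. For every large multiple $N$ of $5$, $S_N$ is realized by a mesh of $\Omega$ with all angles in $[\alpha,\beta]$.
\end{thm}

\begin{proof}
Let $a=\min(90\dg-\alpha,\beta-90\dg)$. Since the interval is balanced, every $90\dg+\delta$ in it satisfies $|\delta|/3\le a$. Call a vertex \emph{tight} if its ratio differs from $90\dg$ by at least $a$. Cut a small neighborhood of each tight vertex $v$ into $k_v$ equal wedges, and put congruent templates of type I in them. In $S_5$, the faces at $v$ and the faces sharing an edge with them form the same pattern as these templates. The patterns at different vertices are disjoint disks.

By the Schoenflies theorem we may redraw $S_5$ in $\overline\Omega$ so that the patterns coincide with the templates. We may also make the other edges smooth arcs, straight near their ends, that leave each vertex in any directions compatible with their cyclic order. Choose the directions so that at each vertex the angle not occupied by templates is shared equally by the remaining faces. Parametrize template edges and boundary edges affinely, and the other edges regularly and affinely near their ends.

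Each remaining face is now a curved quadrilateral. Its angles are either ratios at vertices that are not tight, or numbers in the first line of \eqref{left}. So they differ from $90\dg$ by less than $a$. Apply Lemma \ref{face} to these faces and Lemma \ref{template} to the templates, with the same large number of subdivisions. The results agree on common edges, and Lemma \ref{degree} shows that they form a mesh.
\end{proof}

We also need a version that survives passing to limits. An \emph{immersed polygon} is a closed disk with an orientation preserving immersion into the plane that maps its boundary to a closed polygonal curve. Its vertices may have angle $180\dg$, and are required to be vertices of any topological mesh.

\begin{lemma}\label{stable}
Let $S$ be a topological mesh of an immersed polygon $\Pi$. Suppose that interior vertices have $3$, $4$ or $5$ faces and that all boundary ratios lie in $(72\dg,108\dg)$. Then for every large multiple $N$ of $5$ the following holds. Each closed polygonal curve with vertices close enough to those of $\Pi$ is the boundary of a good realization of $S_N$, with vertices equally spaced along each side.
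\end{lemma}

\begin{proof}
Follow the last proof with $[\alpha,\beta]=[72\dg,120\dg]$. The drawing is made on $\Pi$, with the metric pulled back from the plane, and is composed with the immersion before Lemma \ref{corrugate} is applied. No boundary vertex is tight, so the vertices of $S_5$ can be spaced equally along each side. The templates have $\delta=30\dg$ or $-18\dg$, so their pieces are good, and they do not meet the boundary. All other pieces have angles in the open interval $(72\dg,108\dg)$. This remains true when the boundary vertices are moved slightly.
\end{proof}

\section{Prescribing the singular vertices}\label{prescribe}

\begin{lemma}\label{exist}
Suppose we are given a labeling of $\Omega$ and a list of numbers $d_p\in\{3,5\}$ with $\sum(4-d_p)=K$. Assume one of the following:
\begin{enumerate}
\item[(a)] $h=0$ or the list is nonempty;
\item[(b)] the list is empty, all labels are at most $4$, and the labeling is not exceptional.
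\end{enumerate}
Then $\Omega$ has a topological mesh with $k_v$ faces at each corner $v$, an interior vertex with $d_p$ faces for each entry of the list, and all other vertices regular.
\end{lemma}

Read each boundary component with the surface on the left and omit the labels equal to $2$. This gives cyclic words $w_0,\dots,w_h$. For any word let $\kappa=\sum(2-k)$, summed over its letters, and put $\kappa_i=\kappa(w_i)$. It suffices to glue unit squares into a surface of genus zero with these boundary words and interior vertices. After subdividing, we can map such a surface homeomorphically to $\overline\Omega$ so as to match the labels.

\begin{proof}[Proof in case \rm(a)]
We first construct a flat metric on a domain bounded by circles $C_0,\dots,C_h$, with $C_0$ outermost. Mark a point $p$ of the domain for each entry of the list. On $C_i$ mark a point $v$ for each letter of $w_i$, in order, and one further point $z_i$. With $c_i$ the center of $C_i$, put
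\[
q_0(z)=\prod_p(z-p)^{d_p-4}\prod_v(z-v)^{2k_v-4}\prod_{i\ge1}(z-c_i)^{\kappa_i-4}.
\]
Evaluate $q_0\,dz^4$ on tangent vectors to the circles. Its argument is real analytic modulo $2\pi$, even at the points $v$, because their exponents are even. Its winding number on $C_i$, $i\ge1$, is $-\kappa_i+(\kappa_i-4)+4=0$. On $C_0$ it is $K-\sum(4-d_p)=0$.

Solve the Dirichlet problem with boundary values $-\arg(q_0\,dz^4)$. Then add a combination of the harmonic measures of the circles to remove the periods of the conjugate function; this is possible because their period matrix is nonsingular. We get a single-valued function $g$, holomorphic on the closed domain, such that $\arg(e^gq_0\,dz^4)$ is a constant $U_i$ on each $C_i$. With the normalization $g(z_0)=0$ it is unique, and it depends continuously on the configuration.

We claim that for some configuration all the $U_i$ agree modulo $2\pi$. Assume $h\ge1$, so that there is an interior marked point. Put it at $0$ and call its number $d$. Number the inner circles so that $\kappa_i=0$ exactly for $1\le i\le s$. For $t=(t_1,\dots,t_h)$ in the torus $(\mathbb R/2\pi\mathbb Z)^h$, define a configuration as follows.
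\begin{itemize}
\item For $1\le i\le s$, the circle $C_i$ has radius $1$ and center $3^ie^{it_i}$, and its marked points are translated with it.
\item For $i>s$, the circle $C_i$ is fixed, and its marked points are rotated about $c_i$ by $t_i$.
\end{itemize}
The fixed circles and the other points $p$ lie outside $\{|z|\le3^s+1\}$. Everything on $C_0$ is fixed.

Consider the map $t\mapsto(U_i-U_0)_{i\ge1}$ of the torus to itself. Since $g(z_i)$ is a single-valued continuous function of $t$, the winding numbers of $U_i$ are those of $q_0\,dz^4$ at $z_i$. Let $t_j$ make one turn. If $j>s$, only $U_j$ winds, and it does so $-2\kappa_j+(\kappa_j-4)+4=-\kappa_j$ times. If $j\le s$, then $U_0$ and the $U_i$ with $i>j$ do not wind, while $U_j$ winds $d-4-4(j-1)$ times, an odd number. So the matrix of winding numbers is triangular with nonzero diagonal. The map has nonzero degree and is therefore onto. This proves the claim.

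Multiply $e^gq_0$ by a constant to get $q$ with $q\,dz^4>0$ on the boundary. The local coordinates $\int q^{1/4}dz$ define a flat metric. It has angle $d_p\cdot90\dg$ at $p$ and angle $k_v\cdot90\dg$ at $v$. Its transition maps have the form $\zeta\mapsto i^l\zeta+c$, and its boundary is parallel to the axes.

Cut the surface into Euclidean triangles, with all marked points as vertices, and draw each triangle in one of these coordinates. The edge vectors satisfy homogeneous linear equations with integer coefficients in their real and imaginary parts: each triangle closes up, glued edges differ by a power of $i$, and boundary edges are real or imaginary. Pass to a nearby rational solution. The total angles at the vertices are still multiples of $90\dg$, so they do not change. After scaling, every triangle can be drawn with vertices in $\mathbb Z[i]$. The gluing maps then preserve the integer grid, which cuts the surface into the required squares.
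\end{proof}

\begin{proof}[Proof in case \rm(b)]
We use induction on $h$, starting from (a) with $h=0$. The words have letters $1,3,4$, and $\sum\kappa_i=4-4h$. Suppose a surface has a boundary word $u1v1$, where $u$ and $v$ may be empty. Let $x_1,x_2$ be the vertices of the two displayed $1$'s. After subdividing, all boundary neighbors of $x_1$ and $x_2$ are regular. Each of the following oriented gluings splits this boundary component in two, keeps the genus zero, and creates no singular interior vertex.
\begin{itemize}
\item Glue the edge arriving at $x_1$ to the edge leaving $x_2$. The new words are $4u$ and $v$.
\item Glue these two edges to opposite sides of a new square. The new words are $33u$ and $v$.
\item Glue the edge arriving at $x_1$ to the edge arriving at $x_2$. The new words are $3u$ and $3v$.
\end{itemize}
So if two of our words form one of these pairs, we may replace them by $u1v1$. This lowers $h$ by one and raises $\sum\kappa_i$ by $4$, so the curvature stays zero.

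If $h\ge2$, then $4-4h<-(h+1)$, so some word has $\kappa\le-2$. It contains a $4$ or two consecutive $3$'s. Merge it with a word $v$ having the largest $\kappa$ among the others. Suppose the new labeling were exceptional. Then $h=2$ and the untouched word has $\kappa=0$, so $\kappa(v)\ge0$. The merged word contains the block $1v1$, with $\kappa\ge2$. This is impossible in an empty or alternating word. Hence the induction applies.

If $h=1$ and a merge is possible, we reach $h=0$. Otherwise there is no $4$, there are no two consecutive $3$'s, and one word, say $w_0$, consists only of $1$'s. Then $\kappa_1=-\kappa_0\le0$, so $w_1$ is empty, alternating, or the single letter $3$. In the first case both words are empty and we use a cylinder. The second case is the exceptional one. In the third case $w_0$ is the single letter $1$, and we glue together the two ends of an L made of three squares.
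\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Given a mesh with angles in $[\alpha,\beta]$, label each corner by its number of pieces. Then (1) holds. By \eqref{euler}, $K$ is the sum of the terms belonging to vertices that are not corners. These terms are all $\le0$ if $\beta<120\dg$ and all $\ge0$ if $\alpha>72\dg$. This gives (2).

An exceptional labeling has $K=0$, so in either of these two cases all the vertices other than corners would be regular. Make each face a unit square and develop the universal cover of this flat annulus into the plane. One boundary component develops to a grid line, so the generating deck transformation acts as a translation parallel to an axis. The other develops to a staircase, so both coordinates of the translation are nonzero. This contradiction gives (3).

Conversely, suppose (1)--(3) hold. By Theorem \ref{realize}, it suffices to apply Lemma \ref{exist} with a list that uses $3$'s only if $\beta\ge120\dg$ and $5$'s only if $\alpha\le72\dg$. If $K\ne0$, take $K$ threes or $-K$ fives, as (2) permits. If $K=0$ and both numbers are allowed, take one of each. Otherwise $K=0$ and the labeling is not exceptional, so case (b) applies unless some $k_v\ge5$. In that event $\alpha<72\dg$ and $\alpha<\theta_v/(k_v-1)<90\dg$. Lowering $k_v$ by one preserves (1) and makes $K=-1$, a case already settled.
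\end{proof}

\section{Meshing the sectors and disks}\label{sectors}

We turn to the size of the mesh. A \emph{sector} of angle $\theta\in(0,360\dg)$ will mean the polygon obtained from a circular sector by replacing its arc with $360$ equal chords. Let $k=\lceil\theta/120\dg\rceil$; if $120\dg<\theta<144\dg$ we also allow $k=1$. Put $\phi=\theta/k$.

\begin{lemma}\label{sector}
There is an absolute constant $N_0$ such that, for every multiple $N$ of $N_0$, every sector has a mesh with $O(N^2)$ pieces that divides each chord into $N$ equal parts. The apex is cut into $k$ angles equal to $\phi$, and all other angles lie in
\[
[\min(72\dg,60\dg+\phi/2),\ \max(120\dg,\phi)].
\]
If $72\dg\le\phi\le120\dg$, the mesh is good.
\end{lemma}

\begin{proof}
Take the radius to be $1$. Put $k$ congruent templates at the apex, of type II if $\phi<72\dg$ and of type I otherwise. Scale them so that their farthest point is at distance $1/(1+\theta)$ from the apex, with $\theta$ in radians. They do not reach the chords. Let $Y$ be the rest of the sector.

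By Lemma \ref{exist}, the sector has a topological mesh with $k$ faces at the apex, one at each end of the arc, and two at every other boundary vertex, whose interior vertices have $3$, $4$ or $5$ faces. Subdivide it and position the vertices so that all chords have the same number of edges. Subdivide again by $5$ and remove the template patterns. This leaves a topological mesh $S$ of $Y$ that depends only on $k$. By \eqref{left}, its boundary ratios lie in $[75\dg,102\dg]$.

We claim that, for some $M$ bounded independently of $\theta$, $S_M$ is realized by a good mesh of $Y$ that divides each side equally. If not, take a sequence of sectors for which the least such $M$ tends to infinity or does not exist. We may assume that $k$ and the type are fixed and that $\theta$ converges. If the limit is positive, $Y$ converges to an immersed polygon; two of its sides overlap if the limit is $360\dg$. If $\theta\to0$, then $k=1$, the edges $AC$, $BD$, $DC$ of the template have lengths comparable to $\theta$, and the angles in the table converge. So, after a rigid motion, $Y/\theta$ converges to a polygon in a half-strip of width $1$, with the template edges at distance at least $1$ from the end. In both cases Lemmas \ref{stable} and \ref{degree} give a single $M$ that works for all late terms, a contradiction.

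Good meshes can be subdivided, so there is an absolute $M_0$ all of whose multiples work. Fill in the templates by Lemma \ref{template}. Let $N_0$ be $M_0$ times the product, over $k=1,2,3$, of the number of edges of $S$ on a chord.
\end{proof}

Call a convex polygon \emph{round} if it has an interior point such that each side subtends at most $1\dg$ there, and crosses the rays from that point at angles within $1\dg$ of $90\dg$.

\begin{lemma}\label{disk}
There is an even constant $d_0$ with the following property. Let $X$ be a set of $d\ge d_0$ points on the boundary of a round polygon, containing all its corners, with $d$ even. Then the polygon has a good mesh with $O(d)$ pieces whose boundary vertices are exactly the points of $X$.
\end{lemma}

\begin{proof}
Cut a regular $720$-gon along a diameter through two corners. By Lemmas \ref{exist}, \ref{stable} and \ref{degree}, one half has a good mesh; use the label $1$ at the ends of the diameter and $2$ elsewhere. Give the other half the reflected mesh. Let $d_0-2$ be the number of boundary edges of the $720$-gon. Pull the halves slightly apart and insert a thin rectangle. Cut it crosswise at the mesh vertices on the diameter, and lengthwise into $(d-d_0+2)/2$ strips. We obtain a round polygon with a good mesh of size $O(d)$ whose set $X^*$ of boundary vertices has $d$ points.

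Center both polygons at $0$. Scale them so that the given one contains $\{|z|\le2\}$ and the new one lies in $\{|z|\le2^{-361}\}$. Let $t_j$ and $t_j^*$ be the arguments of the points of $X$ and $X^*$, in increasing order in $[0,360\dg)$. Between the polygons insert the rings of points
\[
2^{-l}\exp\Bigl(i\bigl(t_j+\tfrac l{360}(t_j^*-t_j)\bigr)\Bigr),\qquad l=0,\dots,360 .
\]
Join consecutive points of each ring, and corresponding points of consecutive rings, counting $X$ and $X^*$ as the first and last rings. Along every edge the argument changes by at most $1\dg$, and between rings the modulus drops by a factor of at least $2$. So the edges of each piece are within $5\dg$ of the radial and tangential directions at one of its vertices. The pieces are therefore convex, positively oriented and good, and Lemma \ref{degree} applies.
\end{proof}

\section{Meshing the gaps by conformal maps}\label{gaps}

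For a simple polygon $P$ and small $\rho$, let $P^\rho$ be $P$ with a sector of radius $\rho$ removed at every corner.

\begin{lemma}\label{gap}
For each $m$ there is an $N(m)$ with the following property. If $P$ is a simple polygon with at most $m$ corners and $\rho$ is small enough, depending on $P$, then $P^\rho$ has a good mesh that divides every chord of every sector into $N(m)$ equal parts. The number of pieces is bounded in terms of $m$.
\end{lemma}

\begin{proof}
Let $c(P)\le\infty$ be the least number such that, for all small $\rho$, $P^\rho$ has a good mesh with at most $c(P)$ pieces that divides all the chords into the same number of equal parts. It suffices to bound $c(P)$ for $m$-gons, since we can then subdivide to make this number the factorial of the bound. We show that every sequence of $m$-gons has a subsequence on which $c(P)$ is bounded. The index of the sequence is suppressed.

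\emph{The decomposition.} Map the upper half-plane conformally onto $P$ by $f$, sending $\infty$ to a corner. By the Schwarz--Christoffel formula,
\[
f'(z)=C\prod_{k=1}^{m-1}(z-x_k)^{e_k},\qquad e_k=\frac{\theta_k}{\pi}-1\in(-1,1),
\]
where $x_1<\dots<x_{m-1}$. Pass to a subsequence on which the $e_k$ converge and all ratios of distances between the $x_k$ converge in $[0,\infty]$.

For a set $I$ of indices, let $c_I$ be the leftmost of its points and $d_I$ their diameter. Define \emph{clusters} recursively. The set of all indices is a cluster. A cluster $I$ with more than one element has as its \emph{children} the classes of the relation $|x_k-x_l|/d_I\to0$; there are at least two. In the coordinate $\zeta=(z-c_I)/d_I$, the points of a child $J$ tend to a limit $\zeta_J\in[0,1]$, different children have different limits, and the points outside $I$ tend to $\infty$.

Fix $R\ge1000m$ so large that the limits of different children are always at least $1000m/R$ apart. For late terms of the sequence, the closed half-plane is divided into \emph{thick parts}
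\[
T_I=\{|z-c_I|\le Rd_I,\ \ |z-c_J|\ge d_I/R\text{ for all children $J$ of $I$}\},
\]
\emph{thin parts}
\[
A_J=\{Rd_J\le|z-c_J|\le d_I/R\}\qquad(J\text{ a child of }I),
\]
and one more thin part $A_\infty$ outside the largest semicircle. Let $L\ge180(m+1)$ be a multiple of $360$, to be chosen below. Mark $L+1$ equally spaced points on each bounding semicircle, including its ends, and join the images of consecutive marks by segments.

\emph{The thin parts.} Put $e_J=\sum_{k\in J}e_k$. On $A_J$, the quotients $(z-x_k)/(z-c_J)$ for $k\in J$ and $(z-x_k)/(c_J-x_k)$ for $k\notin J$ are within $1/(999m)$ of $1$. Hence
\[
|\arg f'(z)-\omega_J-e_J\arg(z-c_J)|<1\dg
\]
for a constant $\omega_J$. Suppose $J$ has more than one element. Join the images of the $l$th marks on the two semicircles of $A_J$. Integrating $f'$ shows that this segment has direction within $1\dg$ of $\omega_J+(e_J+1)\pi l/L$. In the same way, the segments from the $l$th marks to the next ones have direction within $2\dg$ of this angle plus $90\dg$. We get $L$ convex, positively oriented, good quadrilaterals.

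If $J=\{k\}$, then $A_J$ is a half-disk and $(e_J+1)\pi=\theta_k$. In place of the inner marks use the $L+1$ points that divide the $360$ chords of the sector at $f(x_k)$ equally. The angle $\omega_J$ is the direction of the side of $P$ leaving $f(x_k)$, so these chords satisfy the same estimate. As $\rho\to0$, the direction of the $l$th joining segment tends to that of the segment from $f(x_k)$ to the outer point, which is within $1\dg$ of $\omega_J+\theta_kl/L$. So for small $\rho$ we again get $L$ good quadrilaterals. The part $A_\infty$ is handled in the same way, using $1+\sum e_k=-\theta_m/\pi$.

\emph{The thick parts.} In the coordinate $\zeta$, the part $T_I$ converges to a half-disk with smaller half-disks removed. After composing with similarities, $f$ converges near this set to a holomorphic function $F$ with
\[
F'(\zeta)=\prod_J(\zeta-\zeta_J)^{\lim e_J}\ne0 .
\]
Here $J$ runs over the children of $I$, and the maps are extended across the real segments by reflection. The function $F$ maps these segments to straight segments. If $L$ is large, the segments joining the $F$-images of consecutive marks lift to arcs that are $C^1$-close to the semicircles. Replacing the semicircles by these arcs gives an immersed polygon $\Pi_I$. Its angles are close to $90\dg$ at the ends of the semicircles and close to $180\dg$ at the other marks. Fix an $L$ that works for all $I$.

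Lemma \ref{exist} gives a topological mesh of $\Pi_I$ with one face at each end of a semicircle, all other boundary vertices regular, and $3$, $4$ or $5$ faces at interior vertices. After subdividing, each semicircle has an even number $\ell\ge4$ of edges. We can increase $\ell$ by $2$ as follows. Attach two rows of $\ell$ faces along the semicircle. In the outer row choose a face $b_1b_2t_2t_1$ that is not at an end, with $t_1t_2$ on the boundary. Add vertices $s_1,s_2$ on $t_1t_2$ and $u_1,u_2$ inside, and replace the face by
\[
b_1b_2u_2u_1,\qquad b_1u_1s_1t_1,\qquad u_1u_2s_2s_1,\qquad b_2t_2s_2u_2 .
\]
The only new singular vertices are $b_1,b_2$, with five faces, and $u_1,u_2$, with three. Repeating this, we arrange that all semicircles of all the $\Pi_I$ have the same number $\ell$ of edges, a multiple of $L$. Put $\ell/L$ edges between consecutive marks.

Apply Lemma \ref{stable} to all the $\Pi_I$ with the same $N$. For late terms of the sequence, it gives good realizations of the thick parts that divide each segment between consecutive marks into $N\ell/L$ equal parts. Subdivide the quadrilaterals of the thin parts by the same factor. The pieces fit together into a realization whose boundary runs once around $\partial P^\rho$. By Lemma \ref{degree} it is a mesh. Every chord of a sector has $N\ell/360$ equal parts, and the number of pieces does not depend on the term of the sequence or on $\rho$.
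\end{proof}

\section{Assembling the mesh}\label{assemble}

We use the following result of Bern, Mitchell and Ruppert \cite{BMR}. The time bound also uses Eppstein \cite{E}; see \cite[Section 2]{BE}.

\begin{lemma}\label{pack}
In time $O(n\log n)$ one can place $O(n)$ disks in $\Omega$, with disjoint interiors and not touching the corners, so that the rest of $\Omega$ consists of $O(n)$ gaps. Each gap is a Jordan domain bounded by at most four circular arcs and segments. Consecutive sides of a gap meet at a corner of $\Omega$ or at a point of tangency.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{linear}]
Divide each circular side of each gap into at most $360$ equal arcs of at most $1\dg$, and replace these arcs by chords. Each disk becomes an inscribed polygon, and each gap becomes a simple polygon $P$ with at most $m=1440$ corners. Let $N$ be a common multiple of $N_0$ and $N(m)$. By Lemma \ref{gap}, each $P^\rho$ has a good mesh of bounded size that divides the chords of its sectors into $N$ equal parts. The radius $\rho$ may depend on $P$ and can be as small as we like. The corners of $P$ are corners of $\Omega$, points of tangency, or new division points.

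At a new division point the angle is between $180\dg$ and $181\dg$. Give its sector the good mesh of Lemma \ref{sector}.

A point of tangency is a corner of two of the polygons $P$. Their sectors lie in opposite directions from the point, within $\frac12\dg$ of the common tangent line. Join the $360N+1$ vertices on the arc of one sector to the corresponding vertices on the other. The joining segments are within $\frac12\dg$ of the direction of the tangent, and the chords are within $\frac12\dg$ of its normal. So we get $360N$ good quadrilaterals. They cover the two sectors and cut a small triangle off each inscribed polygon at the point. If the radii $\rho$ are small, the trimmed inscribed polygons are round.

Now subdivide all the pieces constructed so far by the factor $d_0$. The number of vertices on each trimmed polygon becomes a positive multiple of $d_0$, so Lemma \ref{disk} meshes its interior without adding boundary vertices. Finally, mesh the sectors at the corners of $\Omega$ by Lemma \ref{sector}, with $k=\lceil\theta/120\dg\rceil$ and $d_0N$ parts on each chord. These sectors meet the rest of the mesh only along their chords.

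Each gap contributes $O(1)$ pieces and $O(1)$ vertices on the round polygons, so there are $O(n)$ pieces in all. Outside the sectors at the corners of $\Omega$, every piece is good. In such a sector $\phi\le120\dg$, and $60\dg+\phi/2<72\dg$ only if $\phi=\theta<24\dg$. This gives the angle bounds.

It remains to bound the time. The meshes in Lemmas \ref{sector} and \ref{gap} have bounded size, so there are boundedly many topological types to try. For each type, the requirements are a bounded number of polynomial equations and inequalities in $\rho$ and the coordinates of the vertices. Such a system can be decided and solved with a bounded number of operations \cite{BPR}. The other steps are explicit. So the work after Lemma \ref{pack} is $O(n)$.
\end{proof}

\section{Meshing a long channel}\label{channel}

It remains to prove Theorem \ref{size}. First suppose that $\alpha\le72\dg$, that $\beta\ge120\dg$, and that $\Omega$ has some mesh with angles in $[\alpha,\beta]$. Use the construction of Section \ref{assemble}, with one change: if $120\dg<\theta<144\dg$ and $\theta/2<\alpha$, take $k=1$. Such a corner was undivided in the given mesh, so $\theta\le\beta$. Also every corner has $\theta\ge\alpha$. Thus $\phi\in[\alpha,\beta]$ at every corner. Since $\min(72\dg,60\dg+\phi/2)\ge\min(72\dg,\phi)$, Lemma \ref{sector} shows that all angles lie in $[\alpha,\beta]$.

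Now suppose that $\beta<120\dg$ or $\alpha>72\dg$. We may assume that the interval is balanced. Close the two ends of the channel $[0,\ell]\times[0,1]$ by fixed polygonal arcs to form a simple polygon $P_\ell$. Choose the arcs so that $P_\ell$ has three right angles at the left end, one at the right end, and all other angles within $\eta$ of $180\dg$. Such arcs can be inscribed in piecewise smooth curves. Take $\eta$ so small that
\[
\tfrac12(180\dg\pm\eta)\in[\alpha,\beta],\qquad180\dg-\eta>\beta,\qquad\tfrac13(180\dg+\eta)<72\dg .
\]
The number of corners does not depend on $\ell$. Labeling the right angles $1$ and the other corners $2$ gives $K=0$. By Theorem \ref{all}, $P_\ell$ has a mesh with angles in $[\alpha,\beta]$.

Consider any such mesh. If $\beta<120\dg$, there is at least one piece at each right angle, at least two at every other boundary vertex, and at least four at every interior vertex. If $\alpha>72\dg$, there are at most these numbers. In either case \eqref{euler} forces equality everywhere. Making each face a unit square then produces a flat disk with geodesic sides and four right angles, that is, a rectangle. So the mesh is a rectangular grid. The top and bottom of the channel lie on \emph{adjacent} sides of this grid, namely the two that meet at the right end.

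Choose $D$ with $2\arctan(1/D)<\min(\alpha,180\dg-\beta)$. Suppose that some part $[x-D,x+D]\times[0,1]$ of the channel contains no vertex. Every edge that meets the crosscut $\{x\}\times[0,1]$ must cross this whole part, so its slope is at most $1/D$ in absolute value. By the choice of $D$, two such edges cannot be adjacent sides of a piece. Thus the crosscut enters and leaves each piece through opposite sides. It follows a row or column of the grid, and so joins \emph{opposite} sides of the grid. This is a contradiction.

Hence the mesh has at least $\lfloor\ell/(2D+1)\rfloor$ vertices. Letting $\ell\to\infty$ completes the proof of Theorem \ref{size}.

\end{document}
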